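\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\hZ}{\widehat Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\git}{/\!\!/}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Projectively induced metrics on spherical varieties]
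{Projectively Induced K\"ahler--Einstein Metrics on Spherical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the homogeneity conjecture of Loi and Zedda for all spherical
varieties, in every dimension and codimension: a compact K\"ahler--Einstein
submanifold of $\PP^N$ on which a reductive group acts with a dense Borel
orbit is a flag manifold, embedded as a highest weight orbit. Equivalently, a
multiplicity-free isometric action on such a submanifold forces homogeneity.

The proof uses no classification in dimension greater than two. We show that
the Bochner coordinates, taken at all points at once, identify the complement
of the polar divisor in $X\times\bar X$ with a twisted cotangent bundle of
$X$. We then construct the missing vector fields by extending sections from a
log canonical center.
\end{abstract}

\maketitle

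\section{Introduction}

Which K\"ahler--Einstein manifolds occur as complex submanifolds of projective
space? Call a K\"ahler metric on $X$ \emph{projectively induced} if it is the
pullback of the Fubini--Study metric under a holomorphic immersion
$\varphi:X\to\PP^N$ with $N<\infty$. Flag manifolds provide examples
\cite{Takeuchi}, and no other compact examples are expected
\cite[Chapter~4]{LZ}.

\begin{conjecture}[Loi--Zedda]
Every compact projectively induced K\"ahler--Einstein manifold is homogeneous.
\end{conjecture}

By a theorem of Hulin \cite{Hulin}, such a manifold is Fano. The conjecture is
classical in codimension at most two \cite{Smyth,Chern,Tsukada}, and
Caib\u ar and Loi have recently proved it for surfaces \cite{CL}. In higher
dimension, work has concentrated on toric manifolds. After results in low
dimension and for special families \cite{ALZ,MS,DS}, Huang settled the toric
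case \cite{Huang} by classifying the possible two-dimensional faces of the
moment polytope.

The non-abelian counterpart of a toric variety is a \emph{spherical} variety:
a normal variety with an action of a connected reductive group, a Borel
subgroup of which has a dense orbit. This class contains every example
predicted by the conjecture. It also contains many non-homogeneous
K\"ahler--Einstein Fano manifolds \cite{Delcroix}. On a general spherical
variety, no reduction of the Einstein equation to a real Monge--Amp\`ere
equation on a polytope is available. We prove the conjecture for the whole
class.

\begin{theorem}[Spherical classification]\label{thm:main}
Let $(X,g)$ be a connected compact K\"ahler--Einstein manifold whose metric is
induced by a holomorphic immersion $\varphi:X\to\PP^N$. The following are
equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item some compact connected group of isometries has coisotropic orbits on a
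dense open set, that is, its action is multiplicity free;
\item $X$ is a spherical variety;
\item $(X,g)$ is homogeneous.
\end{enumerate}
In this case $X$ is a flag manifold. If $-K_X=r_XA$ with $A$ primitive, then
there is an integer $m\ge1$ such that $\varphi$, as a map to the linear span
of its image, is unitarily congruent to the embedding defined by
$H^0(X,mA)$ with its invariant Hermitian product.
\end{theorem}

The theorem applies to horospherical, symmetric and wonderful varieties, to
equivariant compactifications of reductive groups, and to manifolds of
cohomogeneity one. It contains the compact toric theorem of \cite{Huang},
which we do not use. It does not settle the conjecture for non-spherical
manifolds. In particular it does not contain the result of \cite{CL}, whose
new cases have finite automorphism group.

As in \cite{CL}, we polarize the metric to a Hermitian kernel $F$ on
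$X\times\bar X$. We use only one consequence of the Einstein equation: the
matrix $\partial_x\partial_y\log F$ is invertible wherever $F\ne0$. We call
such a kernel \emph{nondegenerate}. For toric kernels, this is the analogue of
the generalized Einstein condition of Di Scala and Sombra \cite{DS}.
Nondegeneracy says that the \emph{Bochner map}
$\beta(x,y)=(x,d_x\log F)$ is \'etale. Its target is a twisted cotangent
bundle $Z$ of $X$, and its fibre components are Bochner coordinates; see
\cite{AL} for an earlier use of these coordinates in this problem. Our main
technical result turns this local statement into a global one.

\begin{theorem}\label{thm:kernel}
Let $K$ be a compact connected group, let $G=K^{\CC}$, and let $X$ be a smooth
projective spherical $G$-variety with an ample $G$-linearized line bundle $H$.
Suppose that $F$ is a $K$-invariant nondegenerate Hermitian kernel on $H$
with positive diagonal. Then $\beta:\{F\ne0\}\to Z$ is an isomorphism, and
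$X$ is a flag manifold.
\end{theorem}

The coefficient form of $F$ is allowed to be indefinite.

There are six steps. In the first, we show that $\beta$ can fail to be proper
only where the eigenvalues of the moment map lie on finitely many hyperplanes.
In the second, we invert $\beta$ along certain lines, coming from curves and
surfaces fixed by subgroups of a maximal torus. The passage to fixed loci
plays the role of the passage to faces in \cite{DS,Huang}. In the third, a
Hartogs-type argument spreads this inverse over all of $Z$. These three steps
are the heart of the paper.

It follows that $Z$ is affine. The variety $Z$ is the canonical extension of
Greb and Wong \cite{GW}, who conjectured, as did H\"oring and Peternell
\cite{HP}, that it is affine exactly when $T_X$ is nef and big. Fano
threefolds with affine canonical extension are homogeneous \cite{HP}, and so
are smooth projective horospherical varieties with nef tangent bundle
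\cite{Li}. The fourth and fifth steps prove what we need in this direction for
spherical varieties. The sixth identifies the metric and the immersion.

\section{Preliminaries}

\subsection{Polarized kernels and the Bochner map}

Let $X$ be a smooth projective variety of dimension $n$, let $H$ be an ample
line bundle, and put $Y=\bar X$. A \emph{Hermitian kernel} is a Hermitian
section $F\in H^0(X\times Y,H\boxtimes\bar H)$. We always assume that its
diagonal is positive: $F(x,\bar x)>0$ for all $x$. The variety
\[
U=\{F\ne0\}\subset X\times Y
\]
is affine, and each fibre $U_x\subset Y$ is nonempty and irreducible.

Let $\cD^1$ be the bundle of differential operators of order at most one on
$H$, so that
\[
0\to\OO_X\to\cD^1\to T_X\to0 .
\]
Let $\pi:\hZ\to X$ be the bundle of lines in $(\cD^1)^*=J^1H\otimes H^{-1}$,
and let $\zeta$ be its tautological bundle, with $\pi_*\zeta=\cD^1$. We also
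write $H$ for $\pi^*H$. The operator $1$ gives a section $s$ of $\zeta$, whose
zero divisor $Z_\infty$ is the bundle of lines in $T^*X$. The complement
$Z=\hZ\setminus Z_\infty$ consists of the classes $[j^1_x\sigma]$ of local
sections of $H$ with $\sigma(x)\neq0$. A local frame of $H$ identifies $Z$
with $T^*X$ through $[j_x^1\sigma]\mapsto d_x\log\sigma$. The transition maps
are translations by closed forms, so $Z$ carries a symplectic form $\Omega$.
On $\hZ$ the form $\Omega^n$ has divisor $-(n+1)Z_\infty$.

The Bochner map is
\[
\beta:U\longrightarrow Z,\qquad \beta(x,y)=[j^1_xF(\cdot,y)] .
\]
It is \'etale if and only if $F$ is nondegenerate.

Suppose that $G=K^\CC$ acts on $(X,H)$, and let $\theta$ be the
antiholomorphic involution of $G$ fixing $K$. Then $G$ acts algebraically on
$(Y,\bar H)$ by $g\cdot\bar x=\overline{\theta(g)x}$. A $K$-invariant kernel
is $G$-invariant, and its Bochner map is $G$-equivariant.

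Fix a $\theta$-stable maximal torus $T$, with Weyl group $W$, and a Borel
subgroup $B\supset T$. Let $\fu$ be the nilradical of $\fb$ and let $B^-$ be
the opposite Borel subgroup. The moment map $\mu:Z\to\fg^*$ is given by
\[
\langle\mu([j_x^1\sigma]),a\rangle=(a\sigma)(x)/\sigma(x);
\]
it is affine on the fibres of $\pi$. Let $q:Z\to\ft^*/W$ be its composition
with the invariant-theoretic quotient map. Every element of $\fg^*$ has a
conjugate vanishing on $\fu$. If $\mu(z)$ vanishes on $\fu$, then $q(z)$ is
the class of $\mu(z)|_\ft$.

\begin{lemma}\label{lem:KE}
Let $(X,g)$ be a compact projectively induced K\"ahler--Einstein manifold, and
let $K$ be its identity component of isometries. Then $K^\CC=\Aut^0(X)$, and
some positive power $H$ of $K_X^{-1}$ carries a $K$-invariant nondegenerate
Hermitian kernel.
\end{lemma}

\begin{proof}
The Einstein constant is positive \cite{Hulin}, and the first assertion is
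Matsushima's theorem \cite{Matsushima}. Since $\operatorname{Pic}(X)$ injects
into $H^2(X,\QQ)$, some power of $\varphi^*\OO(1)$ equals $H=K_X^{-k}$ with
$k>0$. Let $F$ be the corresponding power of
$\sum_i\varphi_i(x)\overline{\varphi_i(\bar y)}$. On the diagonal, $F^{-1}$
and $\det(\partial\bar\partial\log F)^k$ are Hermitian metrics on $H$. By the
Einstein equation they have the same curvature, so their ratio is constant.
The second is $K$-invariant, hence so is $F$. Polarization gives
$F\cdot\det(\partial_x\partial_y\log F)^k=\mathrm{const}\ne0$ on $U$.
\end{proof}

\subsection{Standard facts on spherical varieties}

Let $X$ be a smooth projective spherical $G$-variety. Let $\Lambda$ be the
lattice of weights of the $B$-semi-invariant rational functions $f_\lambda$ on
$X$. Its rank $r$ is the \emph{rank} of $X$, and we put
$\fa^*=\Lambda\otimes\CC\subset\ft^*$. The rank of a $B$-orbit is defined in
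the same way. We use the following facts; a general reference is
\cite{Timashev}.

\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item A spherical variety has finitely many $B$-orbits, and their ranks do not
exceed the rank of the $G$-orbit containing them \cite{Knop95}.
\item There is an equivariant resolution $X'\to X$, an isomorphism over the
open orbit, with $X'$ projective and toroidal. The complement $\partial X'$ of
the open orbit is a simple normal crossing divisor, and $\fg$ generates
$T_{X'}(-\log\partial X')$. The orbits are the strata of $\partial X'$, and an
orbit of codimension $k$ has rank $r-k$ \cite{BB}.
\item Let $x_0$ be a $B^-$-fixed point, with stabilizer $Q$. Let $P\supset B$
be the opposite parabolic subgroup, $P_u$ its unipotent radical, and
$L=P\cap Q$. Let $s_0\in H^0(X,H)$ be a $P$-eigenvector with $s_0(x_0)\ne0$.
Then there is a $P$-equivariant isomorphism
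\[
\{s_0\ne0\}\simeq P_u\times E,\qquad x_0\mapsto(1,0),
\]
where $E$ is an $L$-module which is \emph{multiplicity free}, that is,
spherical. This is the local structure theorem \cite{BLV} combined with Luna's
slice theorem \cite{Luna}.
\item An ample line bundle on a normal projective spherical variety is
globally generated \cite{Brion}.
\end{enumerate}

Here is a consequence of (S1). Let $T'\subset T$ be a closed subgroup and $S$
a component of $X^{T'}$. Some $B$-orbit contains a dense open subset of $S$,
and at a point $x$ of this subset
\begin{equation}\label{eq:fixed}
T_xS=(\fb\cdot x)^{T'}=\fb^{T'}\cdot x .
\end{equation}
Thus the centralizer of $T'$ in $B$ has a dense orbit in $S$. In particular
$X^T$ is finite.

We need Theorem~\ref{thm:kernel} in a few small cases as an input.

\begin{lemma}[Curves and surfaces]\label{lem:small}
Let $S$ be $\PP^1$ with a nontrivial torus action, or one of the
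$\mathrm{SL}_2$-surfaces
\[
\PP(\CC\oplus\CC^2),\qquad
\mathbb F_k=\PP(\OO\oplus\OO(k))\ \ (k\ge1),\qquad
\PP^1\times\PP^1\ \ \text{(diagonal action)}.
\]
Then the Bochner map of any invariant nondegenerate Hermitian kernel on an
ample line bundle over $S$ is an isomorphism.
\end{lemma}

The proof is a direct computation, given in Appendix~\ref{app}.

\subsection{Multiplicity-free modules}\label{ss:mf}

Let $E=\bigoplus_jE_j$ be a multiplicity-free $L$-module, decomposed into
irreducible summands. Let $f_j\in E_j^*$ be a highest weight vector, of weight
$\lambda_j$, and let $v_j\in E_j$ be the lowest weight vector with
$f_j(v_j)=1$. Define $\Lambda$, $f_\lambda$ and $\fa^*$ as above, and put
$M=E\oplus E^*$.

For $x$ in the open Borel orbit $E^\circ$, extend
$\lambda\mapsto d_x\log f_\lambda$ linearly to a map $c\mapsto d_x\log f_c$
from $\fa^*$ to $E^*$. For $h\in\CC[M]^L$ set
\[
\bar h(c)=h(x,d_x\log f_c);
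\]
this does not depend on $x\in E^\circ$. Knop proved that $h\mapsto\bar h$ is
an isomorphism
\begin{equation}\label{eq:knop}
\CC[M]^L\simeq\CC[\fa^*]^{W_E},
\end{equation}
where the little Weyl group $W_E$ is a finite group of linear maps induced by
elements of the Weyl group of $L$ \cite[\S4]{Knop98}.

\begin{lemma}\label{lem:span}
The vectors $w\lambda_j$, with $w\in W_E$, span $\fa^*$.
\end{lemma}

\begin{proof}
Suppose not. The squared distance to their real span, in an invariant
Euclidean metric, is a nonzero $W_E$-invariant quadratic form $\bar h$ whose
radical contains every $\lambda_j$. The corresponding invariant $h$ has
bidegree $(2,2)$. Hence $h(v,p)=\Theta(p^2)(v)$ for a nonzero $L$-endomorphism
$\Theta$ of $\operatorname{Sym}^2E^*$. It acts by a scalar $e_\gamma$ on the
summand of highest weight $\gamma$. Polarizing $\bar h$ gives, for every
highest weight vector $f_\gamma\in\CC[E]$,
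\begin{equation}\label{eq:cubic}
\Theta(f_j\cdot d_vf_\gamma)(v)=0\qquad\text{for all }v\in E .
\end{equation}
In particular $\Theta(f_j^2)=0$. Evaluation at $v_j$ factors through the
summand generated by $f_j^2$, so every element in the image of $\Theta$
vanishes at $v_j$.

Choose $\gamma$ maximal for the dominance order with $e_\gamma\ne0$. The
kernel of the quadratic form $f_\gamma$ is a proper Borel-stable subspace, and
the $v_j$ generate $E$ under the Borel subgroup. So
$\ell:=d_{v_j}f_\gamma\ne0$ for some $j$. Differentiating \eqref{eq:cubic} at
$v=v_j$, and using the vanishing just noted, we get
\[
d_{v_j}\Theta(f_j\ell)=0 .
\]
The vector $f_j\ell$ has weight $\gamma$. By maximality,
$\Theta(f_j\ell)=e_\gamma\kappa f_\gamma$, where $\kappa f_\gamma$ is the
orthogonal projection of $f_j\ell$ to $\CC f_\gamma$ for an invariant Fischer
inner product. For this product, multiplication by $f_j$ is adjoint to a
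nonzero multiple of the derivative along $v_j$. Thus
$\langle f_j\ell,f_\gamma\rangle$ is a nonzero multiple of $\|\ell\|^2$, and
$\kappa\ne0$. We obtain $e_\gamma\kappa\ell=0$, a contradiction.
\end{proof}

\subsection{Lifting lines}

\begin{lemma}\label{lem:lines}
Let $\rho:V\to\CC^m$ be an \'etale morphism of affine varieties, finite over
the complement of a closed algebraic set $\cB$, and let $a\in\rho^{-1}(0)$.
Then $\rho$ has an algebraic section through $a$ in each of the following
cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $\cB$ lies in a finite union of affine hyperplanes, and $m$
linearly independent lines through $0$ lift to $V$ through $a$.
\item Some line through $0$ lifts to $V$ through $a$, and its point at
infinity does not lie in the closure of $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a parametrized line $l:\CC\to\CC^m$ lifts, and fix $R>0$. Every
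line $l'$ sufficiently close to $l$ lifts over the disc $|t|\le R$, because
$\rho$ is a local biholomorphism. Assume also that $l'(t)\notin\cB$ for
$|t|\ge R$. Over that region $\rho$ is a covering, and the boundary circle
lifts to a closed loop, so the lift of $l'$ extends to all of $\CC$. It is
algebraic, being a connected component of $\CC\times_{\CC^m}V$. Hence, if
$\phi$ is the germ at $0$ of a regular function on $V$ composed with the local
inverse of $\rho$ at $a$, then $\phi$ is a polynomial along $l'$.

In case (i), take coordinates along the given lines. For large $R$, the
preceding remark applies to all lines close and parallel to the $i$-th axis,
except those contained in one of the hyperplanes. By Baire's theorem,
$\partial_i^k\phi=0$ for some $k$. This holds for each $i$, so $\phi$ is a
polynomial. In case (ii), the remark applies to an open set of lines through
$0$. By Baire's theorem, all homogeneous components of $\phi$ of large degree
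vanish. In both cases the local inverse extends to a morphism $\CC^m\to V$,
which is a section.
\end{proof}

\section{Proof of the main theorem}

Steps 1--5 prove Theorem~\ref{thm:kernel}, and we assume its hypotheses until
Step~6.

\step{Step 1: The locus of non-properness.}
By Zariski's main theorem, $U$ is an open subset of the normalization
$\widetilde Z$ of $Z$ in $\CC(U)$. Let $\cB\subset Z$ be the image of
$\widetilde Z\setminus U$. It is closed and $G$-stable, and $\beta$ is finite
over its complement. We claim that there is a finite $W$-stable union
$\cA\subset\ft^*$ of affine subspaces of dimension at most $r-1$ such that
\begin{equation}\label{eq:hyperplanes}
q(\cB)\subset\cA/W .
\end{equation}
It suffices to find a countable union with this property, since the image of
each irreducible component of $\cB$ then lies in the image of a single
subspace.

Let $z\in\cB$. After translating by $G$, we may assume that $\mu(z)$ vanishes
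on $\fu$; put $c=\mu(z)|_\ft$. Choose a holomorphic arc $(x(t),y(t))$ in
$X\times Y$ which lies in $U$ for $t\ne0$, has $y(t)$ in the open orbit for
$t\neq 0$, and converges in $\widetilde Z$ to a point of
$\widetilde Z\setminus U$ over $z$. Then $F$ vanishes along the arc to some
order $m>0$ at $t=0$.

The variety $Y$ is spherical of rank $r$. Lift $y(t)$ to a resolution $Y'$ as
in (S2), with limit $y_*$. Let $y_1\cdots y_k=0$ be a local equation of
$\partial Y'$ at $y_*$, and let $m_i>0$ be the order of $y_i$ along the arc.
In local frames, write
\[
\xi=d_x\log F,\qquad \eta=d_y\log F .
\]
The covector $\xi$ is bounded along the arc, since $\beta(x(t),y(t))\to z$.
For $a\in\fg$, let $a_Y$ be the induced vector field on $Y'$. The invariance
of $F$ shows that $\eta(a_Y)$ equals $\pm\langle\mu\circ\beta,a\rangle$ up to
a regular function of $y$. Since $\fg$ generates the logarithmic tangent
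bundle, $\eta$ converges as a logarithmic covector. Let $\rho_i$ be the
coefficient of $dy_i/y_i$ in its limit. Taking the residue of
$d\log F=\xi+\eta$ along the arc gives
\begin{equation}\label{eq:residue}
m=m_1\rho_1+\dots+m_k\rho_k .
\end{equation}
In particular $k\ge1$, and $(\rho_1,\dots,\rho_k)$ lies in one of countably
many affine subspaces of dimension $k-1$.

If $a\in\fb$ fixes $y_*$, then the value at $y_*$ of the logarithmic vector
field $a_Y$ is a combination of the $y_i\partial_{y_i}$. Its coefficients are
the weights of $a$ on the normal lines to the divisors $y_i=0$. Therefore
\[
c|_{\fb_{y_*}}=\chi+\rho_1\chi_1+\dots+\rho_k\chi_k ,
\]
where, up to sign, $\chi$ and $\chi_i$ are the characters of $\fb_{y_*}$ on
the fibre of $\bar H$ and on these normal lines. This condition on
$c\in\ft^*=(\fb/\fu)^*$ depends on $y_*$ only through its $B$-orbit. The
annihilator of $\fb_{y_*}$ in $\ft^*$ has dimension equal to the rank of that
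orbit, which is at most $r-k$ by (S1) and (S2). Thus $c$ lies in one of
countably many affine subspaces of dimension at most $(k-1)+(r-k)=r-1$. This
proves \eqref{eq:hyperplanes}.

If $r=0$, then $\cB$ is empty. Each $U_x$ is then a connected covering of
$Z_x\simeq\CC^n$, so $\beta$ is an isomorphism. In Steps 2 and 3 we assume
$r\ge1$.

\step{Step 2: Lines along which $\beta$ can be inverted.}
Choose a regular dominant cocharacter $\nu$ with $X^\nu=X^T$. Let $x_0$ be the
fixed point at which all tangent weights are positive on $\nu$. Negative root
vectors vanish at $x_0$, so $x_0$ is fixed by $B^-$. In the notation of (S3),
the point $y_0=\bar x_0$ is fixed by $\theta(Q)=P$. We may therefore apply
(S3) with $s_0=F(\cdot,y_0)$; let $\chi_0$ be the weight of $s_0$.

We use the notation of Section~\ref{ss:mf} for the resulting module $E$,
regarding functions on $E$ as $P_u$-invariant functions on $\{s_0\ne0\}$. The
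lattices $\Lambda$ of $X$ and of $E$ agree. Define an $L$-equivariant morphism
\[
\iota:M=E\oplus E^*\longrightarrow Z,\qquad
\iota(v,p)=[j^1_v(s_0e^{p})].
\]
Note that $\iota(0,0)=\beta(x_0,y_0)$. Fix $x\in E^\circ$ and put
\[
\jmath:\fa^*\longrightarrow Z_x,\qquad \jmath(c)=\iota(x,d_x\log f_c).
\]
This map is affine, and $\jmath(\lambda)=[j^1_x(s_0f_\lambda)]$ for
$\lambda\in\Lambda$. Hence
\begin{equation}\label{eq:slice}
\mu(\jmath(c))|_\fu=0,\qquad \mu(\jmath(c))|_\ft=\chi_0+c .
\end{equation}
Our goal in this step is to show that the lines $\jmath(\CC w\lambda_j)$, for
$w\in W_E$, lift to $U$ through a common point over $\jmath(0)$.

\smallskip\noindent
\emph{Step 2a: fixed curves and surfaces.}
Fix $j$. Let $T_j=\ker\lambda_j\subset T$, and let $S$ be the component of
$X^{T_j}$ through $x_0$. It contains the line $\CC v_j$. If no root of $G$
lies in $\ZZ\lambda_j$, then \eqref{eq:fixed} shows that $S$ is a curve, so
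$S\simeq\PP^1$.

Otherwise $\ZZ\lambda_j$ contains a unique positive root $\alpha$. The sum of
the conjugates of $\nu$ under the Weyl group of $L$ is central in $L$ and
positive on all weights of $E$. Hence $\alpha$ is not a root of $L$, and it
occurs as a weight of $\operatorname{Lie}P_u\subset T_{x_0}X$. By
\eqref{eq:fixed}, $S$ is then a surface, spherical under the group
$\mathrm{SL}_2$ attached to $\alpha$. Its tangent weights at $x_0$ are
$-\lambda_j$ and $\alpha=-k\lambda_j$, with $k$ a positive integer. The
$\mathrm{SL}_2$-orbit of $x_0$ is a rational curve of self-intersection
$\langle-\lambda_j,\alpha^\vee\rangle=2/k$. It is classical that the smooth
projective spherical $\mathrm{SL}_2$-surfaces are those of
Lemma~\ref{lem:small} and $\PP(\operatorname{Sym}^2\CC^2)$. The last one does
not occur here, because its closed orbit has self-intersection $4$.

At a point of $U\cap(S\times\bar S)$, the pairing
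$\partial_x\partial_y\log F$ is nondegenerate and $T_j$-invariant. So it is
nondegenerate on the $T_j$-fixed subspaces, which are the tangent spaces of
$S$ and $\bar S$. Thus Lemma~\ref{lem:small} applies to
$F|_{S\times\bar S}$. Moreover, restriction of jets identifies the $T_j$-fixed
part of $Z|_S$ with the twisted cotangent bundle of $S$. The plane
$M_j=\CC v_j\oplus\CC f_j$ is mapped by $\iota$ into this fixed part.
Consequently the \'etale $L$-equivariant morphism of smooth affine varieties
\[
\psi:\widetilde M:=M\times_ZU\longrightarrow M
\]
has a $T$-equivariant section $\sigma_j$ over $M_j$. Its value at the origin
is the $L$-fixed point $\tilde0$ determined by $(x_0,y_0)$.

\smallskip\noindent
\emph{Step 2b: passage to the quotient.}
We recall Luna's fundamental lemma \cite[\S II.2]{Luna}. Suppose that
$\tilde m\in\widetilde M$ and $\psi(\tilde m)$ have closed orbits and that
$\psi$ is injective on $L\tilde m$. Then the image of $\tilde m$ in
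$\widetilde M\git L$ has an open neighbourhood $\Sigma$, \'etale over
$M\git L$, whose preimage in $\widetilde M$ is $M\times_{M\git L}\Sigma$. Let
$\Sigma$ now denote the union of all open sets with this property.

We check the hypotheses at $\sigma_j(m_\tau)$, where
$m_\tau=(\tau v_j,\tau f_j)$ and $\tau\in\CC$. They are clear for $\tau=0$.
Let $\tau\neq0$. The orbit $Lm_\tau$ is closed by the Kempf--Ness criterion.
Its preimage under $\psi$ is a finite union of orbits of equal dimension, each
of which is therefore closed. If $g\in L$ fixes $m_\tau$, it fixes $M_j$
pointwise. Then $g\sigma_j$ and $\sigma_j$ are sections of an \'etale map over
$M_j$ which agree at the origin, so they are equal. This gives injectivity.

Every point of $M_j\git T\simeq\CC$ is represented by some $m_\tau$. So
$\sigma_j$ descends to a morphism $\bar\sigma_j:\CC\to\Sigma$ lifting
\[
t\longmapsto[(v_j,tf_j)]\in M\git L,
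\]
with $\bar\sigma_j(0)=[\tilde0]$. For $h\in\CC[M]^L$ and $v\in E^\circ$ we
have $h(v,tf_j/f_j(v))=\bar h(t\lambda_j)$. By continuity this also holds at
$v=v_j$. Using \eqref{eq:knop}, we get for every $w\in W_E$
\[
h(v_j,tf_j)=\bar h(t\lambda_j)=\bar h(tw\lambda_j)
=h(x,d_x\log f_{tw\lambda_j}).
\]
Hence
\[
t\longmapsto\bigl((x,d_x\log f_{tw\lambda_j}),\,\bar\sigma_j(t)\bigr)
\in M\times_{M\git L}\Sigma\subset\widetilde M
\]
is a well-defined morphism. Its projection to $U$ lifts the line
$\jmath(\CC w\lambda_j)$, and its value at $t=0$ is independent of $j$ and
$w$. This is what we wanted.

\step{Step 3: The Bochner map is an isomorphism.}
By \eqref{eq:hyperplanes} and \eqref{eq:slice}, the set $\jmath^{-1}(\cB)$
lies in finitely many affine hyperplanes of the $r$-dimensional space $\fa^*$.
By Lemma~\ref{lem:span}, the lines of Step~2 include $r$ linearly independent
ones. Lemma~\ref{lem:lines}(i), applied to $\fa^*\times_ZU\to\fa^*$, shows
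that the whole map $\jmath$ lifts to $U$.

Let $\cA_0$ be the union of the linear subspaces parallel to the components of
$\cA$, and choose a nonzero $c\in\fa^*\setminus\cA_0$. Write
$\jmath(tc)=z_0+t\xi_0$ with $\xi_0\in T_x^*X$. The point at infinity of this
line is not in the closure of $\cB\cap Z_x$. Indeed, suppose that
$z_0+t_i\xi_i\in\cB$ with $t_i\to\infty$ and $\xi_i\to\xi_0$. By
\eqref{eq:slice}, the class of $t_i^{-1}\mu(z_0+t_i\xi_i)$ in $\ft^*/W$
converges to the class of $c$. By \eqref{eq:hyperplanes} it lies in
$(t_i^{-1}\cA)/W$. Thus $c\in\cA_0$, a contradiction.

Lemma~\ref{lem:lines}(ii) now gives a section of $U_x\to Z_x$. Since $U_x$ is
irreducible, this map is an isomorphism. By equivariance, $\beta$ is an
isomorphism over the open $G$-orbit of $X$. Being \'etale and birational,
$\beta$ is an open immersion.

As $U$ is affine, its complement in $Z$ has pure codimension one. This
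complement lies over a proper closed subset of $X$, so it is a union of fibres
of $\pi$. But every $U_x$ is nonempty. Hence $\beta$ is an isomorphism, and
\emph{$Z$ is affine}. Steps 4 and 5 use only this fact and the sphericity of
$X$.

\step{Step 4: The bundle $\zeta$ is nef and big.}
We use the terminology of \cite{KM}; lc means log canonical.

\smallskip\noindent
\emph{Step 4a: a log canonical pair.}
Let $\cS\subset H^0(\hZ,\zeta)=H^0(X,\cD^1)$ be spanned by $s$ and the image
of $\fg$. Choose general elements $s_1,\dots,s_l\in\cS$ with $l>n+1$, and put
\[
\Delta=\frac{n+1}{l}\sum_i\operatorname{div}(s_i),
\qquad\text{so that}\qquad K_{\hZ}+\Delta\sim_\QQ0 .
\]
Take $X'$ as in (S2). Construct $\hZ'\to X'$ in the same way as $\hZ$, using
first-order operators with symbols in $T_{X'}(-\log\partial X')$. Then $\hZ'$
is birational to $\hZ$, and $\cS$ is base-point free on it. Define
$Z'_\infty$ and $\Delta'$ as before, and let $D'$ be the preimage of
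$\partial X'$. On $\hZ'$ the form $\Omega^n$ has divisor
$-(n+1)Z'_\infty-D'$. So the pluricanonical form
\[
(\Omega^n)^{\otimes l}\prod_i(s/s_i)^{n+1}
\]
has divisor $-l\Delta$ on $\hZ$ and $-l(\Delta'+D')$ on $\hZ'$. The two pairs
therefore have the same discrepancies.

The second pair has simple normal crossings, and the coefficients of $\Delta'$
are less than one. Hence $(\hZ,\Delta)$ is lc. Its lc places are monomial
valuations along strata of $D'$; in particular they are $G$-invariant.

Let $v$ be an lc place. Its center on $\hZ'$ lies in neither $Z'_\infty$ nor
$\operatorname{Supp}\Delta'$, so $v(s_i/s)=0$. On $\hZ$ this gives
$v(\Delta)=(n+1)v(Z_\infty)$. This number is the log discrepancy of $v$ with
respect to the smooth variety $\hZ$, so it is positive. Thus $v$ is not
centered on $Z$.

Since $Z$ is affine, we can choose $k$ so that $s^{-k}H^0(\hZ,k\zeta)$
generates the algebra $\OO(Z)$. In particular $\zeta$ is big. One of these
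generators has a pole along $v$, so a general $D\in|k\zeta|$ satisfies
$v(D)<k\,v(Z_\infty)$. Comparing coefficients on a log resolution of $\Delta$
and $|k\zeta|$, we see that
\[
\Bigl(\hZ,\ (1-\varepsilon)\Delta+\varepsilon\,\frac{n+1}{k}\,D\Bigr)
\]
is klt for small rational $\varepsilon>0$. Its boundary is big and
$\QQ$-linearly equivalent to $-K_{\hZ}$, so it can be perturbed to a klt log
Fano pair. By the cone and base-point-free theorems \cite[Chapter~3]{KM}, the
nef cone of $\hZ$ is rational polyhedral, and all sufficiently large multiples
of a nef line bundle are base-point free.

\smallskip\noindent
\emph{Step 4b: a Poisson derivation.}
Suppose that $\zeta$ is not nef. The class $H+\varepsilon\zeta$ is ample for
small $\varepsilon>0$. So there is a largest $\kappa>0$ for which
$H+\kappa\zeta$ is nef. This number is rational, and $H+\kappa\zeta$ is
semiample but not ample. Hence there is an irreducible curve $\Gamma$ with
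\[
(H+\kappa\zeta)\cdot\Gamma=0,\qquad \zeta\cdot\Gamma<0,\qquad
H\cdot\Gamma>0 .
\]
There is also a section $\tau$ of $j_0(H+\kappa\zeta)$, for some $j_0>0$, with
no zero on $\Gamma$.

Let $X^\sharp$ be the complement of the zero section in $H^{-1}$. Local
sections of $k\zeta+jH$ on $\hZ$ are functions on open subsets of
$T^*X^\sharp$ which have degree $k$ along the cotangent fibres and weight $j$
for the $\CC^*$-action lifted from $X^\sharp$. The function $s$ is the
Hamiltonian of this action, so $\{s,f\}=jf$ for a suitable sign convention. On
$\{\tau\ne0\}$ define
\[
\delta f=\frac{\{f,\tau\}}{j_0\tau}.
\]
This derivation sends sections of $k\zeta+jH$ to sections of $(k-1)\zeta+jH$,
and $\delta s=1$.

Replacing $H$ by a power does not change the variety $\hZ$ or the divisor
$Z_\infty$, so we may assume that $H$ is generated by sections
$\sigma_i\in H^0(X,H)$. Since $Z$ is affine, $1=\sum\sigma_ib_i$ with
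$b_i\in H^0(Z,H^{-1})$. Clearing poles, we obtain
\[
s^e=\sum_i\sigma_ia_i,\qquad a_i\in H^0(\hZ,e\zeta-H),
\]
for some $e>0$. Applying $\delta^e$ gives
\[
e!=\sum_i\sum_{m=0}^e\binom em\,\delta^m\sigma_i\cdot\delta^{e-m}a_i .
\]
Near $\Gamma$, the factor $\delta^{e-m}a_i$ is a regular section of
$m\zeta-H$, which has negative degree on $\Gamma$. So the right-hand side
vanishes on $\Gamma$. This is absurd, and $\zeta$ is nef.

\step{Step 5: Construction of vector fields.}
By Step~4 there is a $G$-equivariant birational morphism $\rho:\hZ\to Z_0$
onto a normal projective variety, with $\zeta=\rho^*\zeta_0$ for an ample line
bundle $\zeta_0$. The pair $(Z_0,\Delta_0)$, where $\Delta_0=\rho_*\Delta$, is
crepant to $(\hZ,\Delta)$. It is therefore lc, with
$K_{Z_0}+\Delta_0\sim_\QQ0$ and with $G$-stable lc centers.

We use three properties of a projective lc pair $(Z_0,\Delta_0)$
\cite[Theorems~2.2 and~9.1]{Fujino}:
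\begin{itemize}
\item an intersection of lc centers is a union of lc centers;
\item minimal lc centers are normal;
\item if $\zeta_0$ is Cartier and $\zeta_0-(K_{Z_0}+\Delta_0)$ is ample, then
every section of $\zeta_0$ on an lc center extends to $Z_0$.
\end{itemize}

Suppose that $\Aut^0(X)$ is not transitive. Let $O_1\subsetneq X$ be a closed
$\Aut^0(X)$-orbit, and let $O\subset O_1$ be a closed $G$-orbit. Let
$C_1,C\subset Z_\infty$ be the projectivized conormal bundles of $O_1$ and
$O$. They meet, and each is smooth of codimension $n+1$ in $\hZ$. Both lie in
the base locus of $\cS$, so $\Delta$ has multiplicity at least $n+1$ along
them. Hence both are lc centers. It follows that $\rho(C)\cap\rho(C_1)$
contains a minimal lc center $C_0$ of $(Z_0,\Delta_0)$.

Apply (S3) at the $B^-$-fixed point of $O$, and let $E$ be the resulting
module. Then $C$ has a $B$-stable open subset $P_u\times\PP(E^*)$. The dual of
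a multiplicity-free module is multiplicity free, so $C$ is spherical. By (S1),
$\rho(C)$ has finitely many $B$-orbits. The normal $G$-stable subvariety $C_0$
is therefore spherical too. By (S4), $\zeta_0$ has a nonzero section on $C_0$,
and this section extends to $Z_0$.

We have found an element of $H^0(\hZ,\zeta)=H^0(X,\cD^1)$ which does not
vanish identically on $C_1$. Its symbol is a holomorphic vector field on $X$
which is not tangent to $O_1$. This is impossible, since $O_1$ is an orbit of
$\Aut^0(X)$. So $X$ is homogeneous. Spherical varieties are rational, hence
$X$ is a flag manifold. This proves Theorem~\ref{thm:kernel}.

\step{Step 6: The metric and the projective realization.}
We now prove Theorem~\ref{thm:main}. The implication
(iii)$\Rightarrow$(i) is trivial. Since $X$ is Fano, every action of a compact
connected group of isometries is holomorphic and Hamiltonian, so
(i)$\Rightarrow$(ii) is the theorem of Huckleberry and Wurzbacher \cite{HW}.

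Assume (ii), and let $K$ be as in Lemma~\ref{lem:KE}. Then $X$ is also
spherical under $G=\Aut^0(X)=K^\CC$. By Lemma~\ref{lem:KE} and
Theorem~\ref{thm:kernel}, $X$ is a flag manifold of $G$. The maximal compact
subgroup $K$ is then transitive on $X$, which is (iii).

Finally, $\varphi^*\OO(1)$ is a positive rational multiple of $-K_X$, so it
equals $mA$ for some integer $m\geq 1$. The kernel of $\varphi$ is determined
up to a positive constant by the metric $g$. It is therefore invariant under a
finite cover of $K$ acting on $mA$. By the Borel--Weil theorem, $H^0(X,mA)$ is
irreducible. By Schur's lemma, the kernel of $\varphi$ is a positive multiple
of the kernel of an orthonormal basis for the invariant Hermitian product. The
two maps are thus unitarily congruent. \qed

\begin{corollary}
A compact projectively induced K\"ahler--Einstein manifold is homogeneous if
some compact group of isometries has an orbit of real codimension one.
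\end{corollary}

\begin{proof}
The principal orbits of its identity component are real hypersurfaces, and
real hypersurfaces are coisotropic.
\end{proof}

\appendix

\section{Curves and surfaces: the explicit calculation}\label{app}

We prove Lemma~\ref{lem:small}. In each case the invariant kernels are
described by a polynomial $p$ in one variable $t$, and $p(0)\ne0$ because the
diagonal is positive. Put
\[
u(t)=t\,p'(t)/p(t).
\]
The poles of $u$ are simple and are the roots of $p$, and $u(\infty)=\deg p$.
We use the following observation twice.

\smallskip\noindent
$(*)$ \emph{If $u'$ vanishes nowhere on $\{p\ne0\}\subset\CC$, then
$p=c(1+bt)^e$ with $b,c\ne0$ and $e\ge1$.}

\smallskip\noindent
Indeed, $u:\PP^1\to\PP^1$ then has at most one ramification point, so it has
degree one by the Riemann--Hurwitz formula.

We shall show that $F$ is always a product of powers of nondegenerate bilinear
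pairings, one on each factor of a product of projective spaces. For
$F=\langle x,y\rangle^a$ on projective space, $\beta$ maps the affine space
$\{y:\langle x,y\rangle\ne0\}$ isomorphically onto $Z_x$. The lemma follows.

\smallskip\noindent
\emph{The line.} Here $F=p(xy)$, and $\deg p=\deg H$ by positivity at
infinity. We have $\partial_x\partial_y\log F=u'(xy)$, so $(*)$ gives
$F=c(1+bxy)^{\deg H}$.

\smallskip\noindent
\emph{The plane and the surfaces $\mathbb F_k$.} Both contain the total space
of $\OO_{\PP^1}(k)$, with $k=1$ for the plane. Let $z$ be a base coordinate,
$w$ a fibre coordinate, and $z',w'$ the conjugate coordinates. Let $a$ and $h$
be the degrees of $H$ on the zero section and on the closure of a fibre. Then
$a=h$ for the plane, while $a>kh$ for $\mathbb F_k$ by ampleness. The space of
sections of $H$ is $\bigoplus_{i=0}^hw^i\operatorname{Sym}^{a-ki}\CC^2$, so
\[
F=(1+zz')^a\,p(t),\qquad t=\frac{ww'}{(1+zz')^k},\qquad \deg p\le h .
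\]
Along $z=z'=0$ the mixed Hessian of $\log F$ is
$\operatorname{diag}(a-ku,\,u')$. By $(*)$ we have $u=ebt/(1+bt)$, which takes
every complex value except $e$ on $\{p\neq0\}$. Since $a-ku$ does not vanish
there, $a=ke\le kh$. So $S$ is the plane, and $F=c(1+zz'+bww')^a$.

\smallskip\noindent
\emph{The quadric.} Let $H=\OO(a,b)$ with $0<a\le b$, and put
$\Delta_i=1+x_iy_i$. By the Clebsch--Gordan formula,
\[
F=\Delta_1^a\Delta_2^b\,p(t),\qquad
t=\frac{(x_1-x_2)(y_1-y_2)}{\Delta_1\Delta_2},\qquad \deg p\le a .
\]
On the diagonal, $t$ takes all values in $[0,1]$, so $p(1)\ne0$. The mixed
Hessian of $\log F$ is
\[
\operatorname{diag}\Bigl(\frac{a-u}{\Delta_1^2},\frac{b-u}{\Delta_2^2}\Bigr)
+t\,u'\;d_x\log t\otimes d_y\log t .
\]
By invariance, its determinant has the form $J(t)/(\Delta_1\Delta_2)^2$. Along
$x_1=y_1=0$ we have $t=x_2y_2/\Delta_2$ and
\[
d_x\log t=\frac1{x_2}\Bigl(-1,\frac1{\Delta_2}\Bigr),\qquad
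d_y\log t=\frac1{y_2}\Bigl(-1,\frac1{\Delta_2}\Bigr).
\]
Substituting, we find
\[
J=(a-u)(b-u)+(1-t)(a+b-2u)\,u' .
\]
Thus $J$ has a triple pole at every root of $p$. By nondegeneracy it has no
zero in $\CC$.

If $\deg p<a$, then $J(\infty)=(a-\deg p)(b-\deg p)\ne0$. If $\deg p=a$, then
$F$ does not vanish at a general point of $\Delta_1=0$, where $t$ has a simple
pole. Nondegeneracy at that point says that $J$ vanishes to order exactly two
at infinity. In either case $J$ has at most two zeros on $\PP^1$, counted with
multiplicity, so it cannot have a triple pole. Hence $p$ is constant, and
$F=c\,\Delta_1^a\Delta_2^b$. \qed

\end{document}
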